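# Optimal statistical and polynomial-time rates for Bayesian mean estimation under pure differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve both parts of the main theorem of Chen, Ding, Majid and McKelvie on privately estimating a Gaussian posterior mean. For an isotropic prior, we lower the polynomial-time error to $\tilde O(d^{5/4}/(\varepsilon n))$, which beats all previous bounds by a factor of up to $d^{1/4}$. We give the corresponding rate for every Gaussian prior. Under the bipartite planted clique conjecture, it is optimal up to $n^{o(1)}$ even at constant failure probability. For unrestricted estimators, we remove the $\log d$ losses and determine the rate up to a constant factor. The lower bounds apply once $n$ is somewhat larger than $d/\varepsilon^2$.

## 1. Problem and results

Let $\mu\sim N(0,\Sigma)$ with $\Sigma\succ0$ known, and let $x_1,\dots,x_n$ be i.i.d. $N(\mu,I_d)$. The posterior mean is $\Lambda\bar x$, where $\Lambda=(I+\Sigma^{-1}/n)^{-1}$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_d$.

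An estimator $M$ is $\varepsilon$-DP if replacing one point of any dataset changes the probability of each output event by a factor of at most $e^\varepsilon$. It has *error* $\alpha$ if
$$\Pr(\|M-\Lambda\bar x\|_2\le\alpha)\ge1-\beta .$$
Throughout, $0<\varepsilon\le1$, $0<\beta\le1/2$ and $\ell=\log(1/\beta)$. The letters $c,C$ denote positive universal constants.

### Previous results

Chen, Ding, Majid and McKelvie [CDMM, Theorem 1.1] achieve error $\tilde O(\alpha_{\rm stat})$ inefficiently and $\tilde O(\alpha_{\rm stat}+\alpha_{\rm comp})$ in polynomial time, where
$$\alpha_{\rm stat}=\frac{\operatorname{tr}\Lambda+\lambda_1\ell}{\varepsilon n},\qquad 
\alpha_{\rm comp}=\frac{\|\Lambda\|_{4/3}+\lambda_1\ell^{3/4}}{\varepsilon^{1/2}n^{3/4}},\qquad \|\Lambda\|_p=\Big(\sum_j\lambda_j^p\Big)^{1/p}.$$
For very large $n$, a folklore method does better than $\alpha_{\rm comp}$. Clipping around a private center and adding Euclidean Laplace noise [HT] gives $\tilde O(\lambda_1d^{3/2}/(\varepsilon n))$ for constant $\beta$. I know of no better bounds.

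For isotropic priors, [CDMM] also give a low-degree lower bound, which reaches $\alpha_{\rm comp}$ only when $\beta=e^{-\Theta(d)}$. They ask two questions:

- What is the efficient rate at constant failure probability?
- Can the $\log d$ factors in the anisotropic bound be removed, even inefficiently?

### New results

Our upper bounds assume
$$n\ge n_0,\qquad n_0=\tilde O\Big(\frac{d\log(2+\operatorname{tr}\Sigma)+\ell}{\varepsilon}\Big).\tag{A}$$
Up to logarithms, this is the sample requirement in the proof in [CDMM]. Define
$$\alpha_{\rm poly}=\max_{1\le j\le d}\ \lambda_j\,\frac{j+\ell}{\varepsilon n}\left(1+\min\Big\{j,\ \frac{\varepsilon^2n}{j+\ell}\Big\}^{1/4}\right).$$

**Theorem 1 (polynomial time).** Under (A), there is a polynomial-time $\varepsilon$-DP estimator with error $C\alpha_{\rm poly}\log^3n$. If $\Lambda=\lambda I$ and $k=(d+\ell)/\varepsilon$, the error can be taken to be
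$$C\lambda\frac kn\min\left\{\sqrt{\log n}+(d\log n)^{1/4},\ \ \sqrt{\log\frac{en}k}+\Big(\frac{\varepsilon^2n}{d+\ell}\Big)^{1/4}\right\}.$$

Since $j^{1/p}\lambda_j\le\|\Lambda\|_p$, we always have
$$\alpha_{\rm poly}\le\min\Big\{\alpha_{\rm stat}+\alpha_{\rm comp},\ \ \frac{2(\|\Lambda\|_{4/5}+\|\Lambda\|_4\,\ell)}{\varepsilon n}\Big\}.$$

**Theorem 2 (statistical rate).**

(a) Under (A), there is an $\varepsilon$-DP estimator with error $C\alpha_{\rm stat}\sqrt{\log(2e\lambda_1/\alpha_{\rm stat})}$.

(b) If $Q:=\varepsilon^2n/((d+\ell)\log n)\ge C$, every $\varepsilon$-DP estimator has error at least $c\,\alpha_{\rm stat}\sqrt{\log Q}$.

In particular, if (A) holds, $n$ is large and $(d+\ell)/\varepsilon^2\le n^{0.99}$, the optimal error is $\Theta(\alpha_{\rm stat}\sqrt{\log n})$.

The error in (a) does not involve $d$, which answers the second question. Part (b) shows that the remaining logarithm is necessary.

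For the first question we use the following form of the bipartite planted clique conjecture. See [BB] for the conjecture and its low-degree evidence.

**Conjecture (BPC).** Fix $\gamma>0$. Let $n^\gamma\le m\le n$, $k_0\le n^{1/2-\gamma}$ and $s_0\le m^{1/2-\gamma}$. No randomized polynomial-time algorithm distinguishes, with advantage $\Omega(1)$, a uniform $n\times m$ bit matrix from one in which a uniformly random $k_0\times s_0$ submatrix has been set to all ones.

**Theorem 3 (computational optimality).** Assume BPC, and fix $\xi>0$ and $\beta=1/2$. Let $(d,\varepsilon,\Sigma)$ be any polynomial-time computable sequence indexed by $n$, with $\varepsilon^2n\ge Cd\log n$. No polynomial-time $\varepsilon$-DP estimator has error $n^{-\xi}\alpha_{\rm poly}$ for all large $n$.

The table compares polynomial-time rates for $\Lambda\asymp I$ and constant $\beta$, ignoring logarithms. The statistical rate is $d/(\varepsilon n)$ throughout.

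| Range of $\varepsilon^2n$ | Best previous | This paper (optimal under BPC) |
|---|---|---|
| $d$ to $d^2$ | $d^{3/4}\varepsilon^{-1/2}n^{-3/4}$ | $d^{3/4}\varepsilon^{-1/2}n^{-3/4}$ |
| $d^2$ to $d^3$ | $d^{3/4}\varepsilon^{-1/2}n^{-3/4}$ | $d^{5/4}/(\varepsilon n)$ |
| above $d^3$ | $d^{3/2}/(\varepsilon n)$ | $d^{5/4}/(\varepsilon n)$ |

The informal Theorem 1.3 of [CDMM] describes $\alpha_{\rm comp}$ as optimal. The low-degree lemma behind it assumes $n\eta^2\ge1$, where $\eta\asymp d/(\varepsilon n)$, that is, $\varepsilon^2n\lesssim d^2$. Theorem 1 shows that $\alpha_{\rm comp}$ stops being optimal at exactly this point.

The algorithm also improves the rate $d^{3/4}\varepsilon^{-1/2}n^{-3/4}$ of [CDMM] for regression when $\varepsilon^2n\gg d^2$, and it allows anisotropic priors.

**Corollary 4 (regression).** Let $w\sim N(0,\Sigma)$ with $\operatorname{tr}\Sigma\le n^{O(1)}$. Let $x_i\sim N(0,I_d)$ and $y_i=\langle w,x_i\rangle+\xi_i$ with $\xi_i\sim N(0,1)$. If $n\ge\tilde\Omega(d^{7/4}/\varepsilon)$, a polynomial-time $\varepsilon$-DP algorithm estimates the posterior mean of $w$ to within $\tilde O(d^{5/4}/(\varepsilon n))$ with probability $1-1/n$.

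## 2. Tools

We work in the usual model with real arithmetic and exact uniform and Gaussian samples. We use composition, group privacy and the exponential mechanism [MT]: if a potential $V$ changes by at most $\varepsilon/2$ between neighboring datasets, sampling with density proportional to $e^{-V}$ is $\varepsilon$-DP. Splitting $\varepsilon$ and $\beta$ among a constant number of steps changes only constants, so we leave such splits implicit.

**(F1) Centering** [HKMN, Theorem 1.5]. For $\|\mu\|\le R$, a polynomial-time $\varepsilon$-DP algorithm given $\tilde O((d\log(2+R)+\ell)/\varepsilon)$ samples from $N(\mu,I_d)$ returns $\mu_0$ with $\|\mu_0-\mu\|\le1$ with probability $1-\beta$.

**(F2) Sampling** [BST]. Let $f$ be convex and 1-Lipschitz on $[-R,R]^m$. In time $\mathrm{poly}(m,R,1/\varepsilon)$ one can sample from a density within a factor $e^{\pm\varepsilon}$ of the density proportional to $e^{-f}$.

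That sampler is a lazy Metropolis walk with polynomially many steps $N$. Errors of size $\varepsilon/N$ in $f$ change each transition probability by a factor $e^{\pm O(\varepsilon/N)}$. So it suffices to evaluate $f$ to inverse-polynomial accuracy.

**(F3) Gaussian concentration** (see [V]). If $f$ is $K$-Lipschitz and $g$ is standard Gaussian, then $\mathbb Ee^{a(f-\mathbb Ef)}\le e^{a^2K^2/2}$ and $\Pr(f>\mathbb Ef+K\sqrt{2x})\le e^{-x}$. For a standard Gaussian $n\times m$ matrix $G$, each of the following holds with probability at least $1-2e^{-x}$:
$$\|G\|\le\sqrt n+\sqrt m+\sqrt{2x},\qquad \|G^\top G-nI\|\le C\big(\sqrt{n(m+x)}+m+x\big).$$

**(F4) Relative VC inequality** (see [BBL, Theorem 5.1]). Let $P_n$ be the empirical measure of $n$ samples from a law $P$ on $\mathbb R^d$. With probability $1-1/n$, every halfspace $H$ satisfies
$$P_n(H)\ge P(H)-C\sqrt{P(H)\,d\log n/n}.$$

We also use the following consequence of $\log x\le x-1$:
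$$t\log(en/t)\le t\log(n/k)+k\qquad(t,k>0).\tag{1}$$

Both mean estimators begin by running (F1) with $R=C\sqrt{\ell\operatorname{tr}\Sigma}$, which bounds $\|\mu\|$ with probability $1-\beta$. They then work with
$$y_i=x_i-\mu_0=g_i+\nu,\qquad s=\sum_iy_i,$$
where $g_i=x_i-\mu$ and $\|\nu\|\le1$. The shift $\nu$ depends on the data, so all estimates below are uniform over $\|\nu\|\le1$. We write $G,Y$ for the matrices with rows $g_i,y_i$. An estimate $\theta$ of $s$ gives the estimate $\mu_0+\theta/n$ of $\bar x$.

## 3. The polynomial-time estimator

We first estimate $\bar x$ in dimension $m$. Put $k=(m+\ell)/\varepsilon$ and assume $n\ge Ck$. With probability $1-\beta$ we have $\|\sum g_i\|\le2\sqrt{n(m+\ell)}$, and hence $\|s\|\le3n$.

Following [HKM], we use semidefinite programs as scores. Our scores have low sensitivity on all data and approximate $\|s-\theta\|$ on Gaussian data.

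**Lemma 5.** Let $S_Y:\mathbb R^m\to\mathbb R$ be convex, 1-Lipschitz and efficiently computable. Suppose $|S_Y-S_{Y'}|\le2L$ for all neighbors $Y,Y'$, where $L\ge1$. Then there is a polynomial-time $\varepsilon$-DP algorithm with the following guarantee. Whenever $\|s\|\le3n$ and
$$\big|S_Y(\theta)-\|s-\theta\|\big|\le\Delta\quad\text{for all }\theta,\tag{2}$$
its output satisfies $\|\theta-s\|\le4\Delta+CLk$ with probability $1-\beta$.

*Proof.* Let $\kappa=\varepsilon/(8L)$ and $\Theta=[-3n,3n]^m$. Use (F2) to sample from $e^{-\kappa S_Y}$ on $\Theta$, to within a factor $e^{\pm\varepsilon/4}$. This is $\varepsilon$-DP.

Contracting toward $s$ by a factor $1/2$ maps $\Theta$ into itself, so
$$\int_\Theta e^{-\kappa\|\theta-s\|/2}d\theta\le2^m\int_\Theta e^{-\kappa\|\theta-s\|}d\theta.$$
Therefore $\Pr(\|\theta-s\|>a)\le2^me^{1+2\kappa\Delta-\kappa a/2}$. Take $a=4\Delta+2(m+\ell+1)/\kappa$. ∎

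### 3.1 The sparse score

For an integer $0\le t\le n$, let $\mathcal Q_t$ be the set of laws of auxiliary random vectors $(u,b)\in\mathbb R^m\times\mathbb R^n$ satisfying
$$\mathsf E\|u\|^2\le1,\quad \mathsf Eb_i^2\le1,\quad\sum_i\mathsf Eb_i^2\le t,\quad\sum_i|\mathsf Eb_i|\le t,\quad\sum_{i,j}|\mathsf Eb_ib_j|\le t^2.$$
Here $\mathsf E$ is expectation over $(u,b)$ only. The vector $b$ relaxes the indicator of $t$ discarded points, as in the sparse PCA relaxation of [dEJL]. Define
$$S_Y(\theta)=\max_{0\le t\le n}\ \max_{\mathcal Q_t}\Big\{\sum_i\min\big(L,\ \mathsf E[(1-b_i)\langle u,y_i\rangle]\big)-\langle\mathsf Eu,\theta\rangle-Lt\Big\}.$$

**Computation.** The score is a maximum of affine functions with slopes of norm at most 1, so it is convex and 1-Lipschitz. Only the second-moment matrix of $(1,u,b)$ matters. Every positive semidefinite matrix with top-left entry 1 arises from a Gaussian law.

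Each inner problem therefore maximizes a concave function over a bounded semidefinite-representable set. For $t\ge1$, independent centered coordinates with variances $1/(2m)$ for $u$ and $1/(2n)$ for $b$ are strictly feasible, with inverse-polynomial margin. For $t=0$, delete $b$. The ellipsoid method evaluates the score in polynomial time.

**Sensitivity.** Suppose $Y'$ differs from $Y$ in row $i$. Take an optimizer for $Y$ and replace $b_i$ by the constant 1. The new law lies in $\mathcal Q_{\min(t+1,n)}$. Indeed, the last constraint sum becomes at most $t^2+2t+1$, and for $t=n$ the three sum constraints follow from $\mathsf Eb_i^2\le1$.

The $i$th summand was at most $L$ and is now 0, whatever $y_i'$ is. The other summands are unchanged, and the penalty grows by at most $L$. Thus $S_{Y'}\ge S_Y-2L$, and the reverse inequality follows by symmetry.

**Approximation.** Define the seminorms
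$$N_t(Y)=\max_{\mathcal Q_t}\Big(\mathsf E\Big\|\sum_ib_iy_i\Big\|^2\Big)^{1/2}.$$
We claim that (2) holds with
$$\Delta=\max_t\,(N_t(Y)-Lt).\tag{3}$$
For the upper bound, use $\min(L,x)\le x$ and Cauchy–Schwarz.

For the lower bound, take $t=0$ and let $u$ be the unit vector along $s-\theta$. With $T=\{i:\langle u,y_i\rangle>L\}$, the objective equals
$$\|s-\theta\|-\Big(\Big\langle u,\sum_{i\in T}y_i\Big\rangle-L|T|\Big).$$
The bracket is at most $N_{|T|}(Y)-L|T|$, since $b=\mathbf 1_T$ is feasible for $\mathcal Q_{|T|}$.

**Gaussian data.** We use the folklore certificate from pairwise inner products (see [DHPT]). Let $\chi=\max_{i,j}|\langle g_i,g_j\rangle-m\delta_{ij}|$. Expanding the square gives $N_t(G)^2\le mt+\chi t^2$. Bernstein's inequality and a union bound give $\mathbb E\chi\le C(\sqrt{m\log n}+\log n)$.

We also have $N_t(\mathbf 1\nu^\top)\le t$, and $N_t$ is $\sqrt t$-Lipschitz in Frobenius norm. Apply (F3) with $x=\ell+t$ and sum over $t\ge1$. With probability $1-\beta$, for all $t$ and all $\|\nu\|\le1$,
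$$N_t(Y)\le2\sqrt{t(m+\ell)}+Lt/2,\qquad\text{where }L=C\big((m\log n)^{1/4}+\sqrt{\log n}\big).\tag{4}$$
Hence $\Delta\le2(m+\ell)/L$. Lemma 5 now estimates $\bar x$ to within
$$C\frac kn\Big((m\log n)^{1/4}+\sqrt{\log n}\Big).\tag{5}$$

### 3.2 The spectral score

The other branch of the minimum is the rate of [CDMM]. We give a short derivation in the same framework. Define
$$S_Y(\theta)=\max_{\mathsf E\|u\|^2\le1}\Big\{\sum_i\min\Big(L,\ \mathsf E\Big[\langle u,y_i\rangle+\frac{\langle u,y_i\rangle^2}L\Big]\Big)-\frac nL\mathsf E\|u\|^2-\langle\mathsf Eu,\theta\rangle\Big\}.$$
As before, this is convex, 1-Lipschitz and efficiently computable. Each summand lies in $[-L/4,L]$, so the sensitivity is at most $2L$.

Let $\Gamma=\|Y^\top Y-nI\|$. Dropping the minima gives $S_Y(\theta)\le\|s-\theta\|+\Gamma/L$.

For a lower bound, take the unit vector $u$ along $s-\theta$, and use $a+a^2/L-L\le(3a^2-L^2)/(2L)$. This gives
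$$S_Y(\theta)\ge\|s-\theta\|-\frac\Gamma L-\frac1{2L}\max_{T\subseteq[n]}\big(3\|Y_T\|^2-L^2|T|\big),$$
where $Y_T$ consists of the rows in $T$.

By (F3), a union bound over $T$, and (1), the following hold with probability $1-C\beta$ for all $T$ and all $\|\nu\|\le1$:
$$\|Y_T\|^2\le C\big(k+|T|\log(en/k)\big),\qquad\Gamma\le C\sqrt{n(m+\ell)}+n\|\nu\|^2.$$
So if $L^2\ge C_1\log(en/k)$ for a large constant $C_1$, then (2) holds with
$$\Delta\le C\big(\sqrt{n(m+\ell)}+n\|\nu\|^2+k\big)/L.$$

Run Lemma 5 twice. First take $L^2=C_1n/k$. This gives a new center within $C\sqrt{k/n}$ of $\bar x$, and hence of $\mu$. After recentering, $n\|\nu\|^2\le Ck$ and $\|\nu\|\le1$.

Then take $L^2=C_1\log(en/k)+\sqrt{n(m+\ell)}/k$. Now $\Delta\le CLk$, so we estimate $\bar x$ to within
$$C\frac kn\left(\sqrt{\log\frac{en}k}+\Big(\frac{\varepsilon^2n}{m+\ell}\Big)^{1/4}\right).\tag{6}$$

### 3.3 Proof of Theorem 1

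For $\Lambda=\lambda I$, use the better of (5) and (6) and multiply by $\lambda$. The choice depends only on public parameters.

In general, work in the eigenbasis of $\Lambda$. Split the coordinates into the $J\le1+\log_2d$ blocks $[2^i,2^{i+1})\cap[1,d]$. On each block run the better procedure with parameters $\varepsilon/J$ and $\beta/J$. Assumption (A) supplies the condition $n\ge Ck$.

The block starting at $j=2^i$ has dimension at most $j$, and $\Lambda$ has norm $\lambda_j$ on it. Its contribution to the error therefore has norm at most $CJ\log(2J)\sqrt{\log n}\,\alpha_{\rm poly}$. The $J$ contributions are orthogonal and $J\le C\log n$, so the total is at most $C\alpha_{\rm poly}\log^3n$. ∎

### 3.4 Proof of Corollary 4

Here $y_i$ denotes the response. Let $H=\sum x_ix_i^\top$, so the posterior mean is $w_*=(H+\Sigma^{-1})^{-1}\sum x_iy_i$. The residual $y_i-\langle x_i,w_*\rangle$ equals $\mathbb E[\xi_i\mid\text{data}]$, so it is 1-subgaussian by Jensen's inequality.

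With probability $1-O(n^{-2})$, the design matrix satisfies (4) with $\ell=3\log n$, and for all $i$,
$$\|H-nI\|\le\frac n4,\quad\|x_i\|\le C\sqrt{d\log n},\quad|y_i-\langle x_i,w_*\rangle|\le C\sqrt{\log n},\quad\|w_*\|\le e_0:=n^{O(1)}.$$

Start from $w_0=0$ and perform $T=O(\log n)$ rounds, each with privacy budget $\varepsilon/T$. Suppose $\|w_j-w_*\|\le e_j$ for a public number $e_j$. Then the residuals $r_i=y_i-\langle x_i,w_j\rangle$ satisfy $|r_i|\le\rho_j:=C\sqrt{\log n}\,(1+\sqrt d\,e_j)$.

Multiplying rows by scalars in $[-1,1]$ cannot increase $N_t$, because the same operation on $b$ preserves $\mathcal Q_t$. So (3) and (4) apply to the rows $x_ir_i/\rho_j$, even though $w_j$ depends on the data. Their sum has norm at most $\sqrt{n\|H\|}\le3n$.

Lemma 5 therefore gives an estimate $\hat s_j$ of $s_j=\sum x_ir_i$ with $\|\hat s_j-s_j\|\le n\delta\rho_j$, where $\delta=\tilde O(d^{5/4}/(\varepsilon n))$. Set
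$$w_{j+1}=w_j+(nI+\Sigma^{-1})^{-1}(\hat s_j-\Sigma^{-1}w_j).$$
Then
$$w_{j+1}-w_*=(nI+\Sigma^{-1})^{-1}\big[(nI-H)(w_j-w_*)+\hat s_j-s_j\big].$$
We may take $e_{j+1}=e_j/4+\delta\rho_j$. The assumption on $n$ gives $e_{j+1}\le e_j/2+C\delta\sqrt{\log n}$, so $e_T=\tilde O(\delta)$. ∎

## 4. A dimension-free error bound: proof of Theorem 2(a)

Rescale the target so that $\lambda_1=1$. Put
$$r=\operatorname{tr}\Lambda,\quad q=r+\ell,\quad k=\frac q\varepsilon\le n,\quad L=4\sqrt{\log\frac{2en}k},\quad\kappa=\frac\varepsilon{4L},\quad A=4r\Lambda^{-1}.$$
Note that $\operatorname{tr}A^{-1}=1/4$. Gaussian noise with covariance proportional to $A$ is used for approximate privacy in [DJYZZ]. We combine this shape with linear tails and directional clipping.

Let $[a]_L$ be $a$ clipped to $[-L,L]$. Sample $\theta\in\mathbb R^d$ with density proportional to $e^{-V(\theta)}$, where
$$V(\theta)=\max_{\|u\|\le1}\Big\{\kappa\sum_i[\langle u,y_i\rangle]_L-\kappa\langle u,\theta\rangle-\tfrac12u^\top Au\Big\}.$$
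Output $\Lambda(\mu_0+\theta/n)$. The potential grows linearly at infinity and has sensitivity $2L\kappa=\varepsilon/2$. So the estimator is well defined and $\varepsilon$-DP.

Write $z=\kappa(s-\theta)$. We compare $V$ with
$$H(z)=\max_{\|u\|\le1}\big\{\langle u,z\rangle-\tfrac12u^\top Au\big\}.$$
Let $u_z$ be the maximizer, and let $\pi$ be the probability law with density proportional to $e^{-H}$.

**Step 1: the tail of $\pi$.** Lagrange duality gives
$$H(z)=\min_{\tau\ge0}\big\{\tfrac12z^\top(A+\tau I)^{-1}z+\tau/2\big\}.$$
Taking $\tau=0$ shows $\int e^{-H}\ge(2\pi)^{d/2}\sqrt{\det A}$. Rounding the optimal $\tau$ up to an integer gives the following inequality of measures:
$$\pi\le\sum_{j\ge0}e^{(1-j)/2}\det(I+jA^{-1})^{1/2}N(0,A+jI)\le\sqrt e\sum_{j\ge0}e^{-3j/8}N(0,A+jI).$$
Under the $j$th Gaussian, $\Lambda z$ has covariance at most $(4r+j)\Lambda$. By (F3),
$$\mathbb Ee^{\|\Lambda z\|/4}\le\exp\Big(\tfrac14\sqrt{r(4r+j)}+\tfrac{4r+j}{32}\Big)\le e^{3r/4+5j/32}.$$
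Summing over $j$ gives
$$\pi(\|\Lambda z\|>a)\le9e^{r-a/4}.\tag{7}$$

**Step 2: the effect of clipping.** Define
$$\mathcal E(u)=\kappa\sum_i\big(|\langle u,g_i\rangle|-L/2\big)_+,\qquad D(z)=\max_{\|u\|\le1}\big\{\mathcal E(u)-\tfrac12(u-u_z)^\top A(u-u_z)\big\}.$$
Since $\|\nu\|\le1\le L/2$, the objectives defining $V$ and $H$ differ by at most $\mathcal E(u)$.

By first-order optimality, the objective defining $H$ is at most $H(z)-\frac12(u-u_z)^\top A(u-u_z)$ on the unit ball. Thus $V\le H+D$. Evaluating at $u_z$ gives $V\ge H-\mathcal E(u_z)\ge H-D$. Hence
$$|V(\theta)-H(z)|\le D(z).\tag{8}$$

We claim that for each fixed $z$,
$$\mathbb E_Ge^{2D(z)}\le2e^q.\tag{9}$$
For $b\in\{0,\pm1\}^n$ with $t$ nonzero entries, let $g_b=\sum b_ig_i\sim N(0,tI)$ and
$$f_b=\max_{\|u\|\le1}\big\{\kappa\langle u,g_b\rangle-\tfrac12(u-u_z)^\top A(u-u_z)\big\}.$$
Then $D(z)=\max_b(f_b-\kappa Lt/2)$, and $b=0$ contributes 0.

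Dropping the constraint on $u$ gives $f_b\le\kappa\langle u_z,g_b\rangle+\frac{\kappa^2}2g_b^\top A^{-1}g_b$. So $\mathbb Ef_b\le\kappa^2t/8\le\kappa t/8$. Moreover, $f_b$ is $\kappa$-Lipschitz in $g_b$.

There are at most $(2en/t)^t$ vectors $b$ with support size $t$. By (F3), with probability $1-e^{-x}$, every nonzero $b$ satisfies
$$f_b\le\kappa\big(t/8+\sqrt{2tB_t}\big),\qquad B_t=t\log(2e^2n/t)+x.$$
By (1), $B_t\le tL^2/16+k+x$. Also $\sqrt{2tB_t}\le Lt/4+2B_t/L$. The terms proportional to $t$ are absorbed by $-\kappa Lt/2$, leaving
$$D(z)\le2\kappa(k+x)/L\le(q+x)/32.$$
Integrating this tail bound proves (9).

**Step 3: conclusion.** Let $\mathcal B=\{z:\|\Lambda z\|>a\}$. Given the data and a successful centering, (8) and Jensen's inequality bound the probability that $z\in\mathcal B$ by
$$\frac{\int_{\mathcal B}e^Dd\pi}{\int e^{-D}d\pi}\le\int_{\mathcal B}\int e^{D(z)+D(z')}\,d\pi(z')\,d\pi(z).$$
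The right side depends only on $G$. By Cauchy–Schwarz, (9) and (7), its expectation is at most $18e^{q+r-a/4}$. This is at most $\beta$ for $a=Cq$. The error is then at most $a/(\kappa n)=CLq/(\varepsilon n)$, as claimed. ∎

## 5. The statistical lower bound: proof of Theorem 2(b)

We treat the two terms of $\alpha_{\rm stat}$ separately.

### 5.1 The trace term

The argument is an exponential version of fingerprinting [BUV]. Suppose $\Pr(\|M-\Lambda\bar x\|<\alpha)\ge1/2$. Put
$$a=n\alpha,\qquad w=n(\Lambda\bar x-M),\qquad t^2=\tfrac1{12}\log Q,\qquad\omega=t\operatorname{tr}\Lambda/a,$$
and define
$$h(w)=\frac{t\,w}{\max(a,\|w\|)},\qquad F(h,g)=e^{-\langle h,g\rangle-\|h\|^2/2}.$$
The map $h$ is a scaled projection onto a ball, so it is Lipschitz and monotone. Its Jacobian is symmetric positive semidefinite almost everywhere, and equals $(t/a)I$ when $\|w\|<a$.

Fix $\psi\in\mathbb R^d$ and let $T(g)=g+h(\psi+\Lambda g)$. Monotonicity gives
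$$\langle T(g)-T(g'),\Lambda(g-g')\rangle\ge\langle g-g',\Lambda(g-g')\rangle,$$
so $T$ is injective. The eigenvalues of $(\nabla h)\Lambda$ are nonnegative, so
$$\det\nabla T(g)\ge1+\operatorname{tr}((\nabla h)\Lambda)\ge1+\omega\mathbf 1\{\|\psi+\Lambda g\|<a\}.$$
The standard Gaussian density $\varphi$ satisfies $\varphi(g)F(h,g)=\varphi(g+h)$. The change of variables $g\mapsto T(g)$ therefore gives
$$\mathbb E_g\Big[F\big(h(\psi+\Lambda g),g\big)\big(1+\omega\mathbf 1\{\|\psi+\Lambda g\|<a\}\big)\Big]\le1.$$

Suppose $M$ is run with $x_i$ replaced by 0, while the target $\Lambda\bar x$ is kept. Then $w=\psi+\Lambda g_i$ with $\psi$ independent of $g_i$, and the last inequality applies. By privacy, restoring $x_i$ multiplies the expectation of a nonnegative function by at most $e^\varepsilon$. Averaging over $i$ gives
$$\mathbb E\Big[\big(1+\omega\mathbf 1\{\|w\|<a\}\big)\cdot\frac1n\sum_iF(h(w),g_i)\Big]\le e^\varepsilon.\tag{10}$$

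We now bound the average from below, uniformly over $\|h\|\le t$. We have $\mathbb E_gF=1$ and $\mathbb E_gF^4\le e^{6t^2}$, so
$$\int_0^\infty\sqrt{\Pr\nolimits_g(F>y)}\,dy\le1+e^{3t^2}.$$
For $h\ne0$, the sets $\{g:F(h,g)>y\}$ are halfspaces. Integrating (F4) over $y$ shows that, with probability $1-1/n$,
$$\inf_{\|h\|\le t}\frac1n\sum_iF(h,g_i)\ge1-Ce^{3t^2}\sqrt{\frac{d\log n}n}\ge1-C\varepsilon Q^{-1/4}\ge1-\frac\varepsilon2.$$
Substituting into (10),
$$(1-\varepsilon/2)\big(1-1/n+\omega(1/2-1/n)\big)\le e^\varepsilon.$$
Since $1/n\le\varepsilon/4$, this forces $\omega\le32\varepsilon$. Thus $\alpha\ge t\operatorname{tr}\Lambda/(32\varepsilon n)$.

### 5.2 The confidence term

If $\ell<64$, the trace term suffices. Otherwise let $k=\ell/(8\varepsilon)\in[8,n]$ and $t^2=\log(\varepsilon^2n/\ell)\ge\log Q$. Suppose $M$ has error $\alpha<\lambda_1tk/(4n)$.

Shift each sample, independently with probability $k/n$, by $t$ times a top unit eigenvector of $\Lambda$. The likelihood ratio of the shifted data has second moment
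$$\big(1+(k/n)^2(e^{t^2}-1)\big)^n\le e^{\ell/64}.$$
By Cauchy–Schwarz, $M$ fails on the shifted data with probability at most $e^{-\ell/2+\ell/128}$.

By Chebyshev's inequality, the number of shifted points lies in $[k/2,2k]$ with probability at least $1/2$, independently of the original data. In that case the old and new targets are more than $2\alpha$ apart. By group privacy, the output is then within $\alpha$ of the old target with probability at least $e^{-2\varepsilon k}/2$.

So the failure probability is at least $e^{-\ell/4}/4$. This is a contradiction for $\ell\ge64$. Hence $\alpha\ge\lambda_1\ell\sqrt{\log Q}/(32\varepsilon n)$. ∎

## 6. The computational lower bound: proof of Theorem 3

The argument of [CDMM] converts privacy into robustness, which needs a very small $\beta$. We use instead that accuracy for the empirical mean can be checked efficiently. An efficient estimator must therefore stay accurate on any distribution that is indistinguishable from the model. We construct one on which a packing argument [HT] defeats every private estimator.

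### 6.1 A packing lemma

Let $P=I_n-\mathbf 1\mathbf 1^\top/n$. In dimension $m$, the data matrix of the Bayesian model has the law of
$$\mathbf 1\zeta^\top+PG.$$
Here $G$ is an $n\times m$ standard Gaussian matrix, and $\zeta\sim N(0,\Omega)$ is independent of $G$, with $\Omega=\Sigma+I/n\succeq I/n$. The empirical mean is $\zeta$.

**Lemma 6.** Let $\hat x$ be $\varepsilon$-DP. Let $a\in\mathbb R^n$ have at most $m/(100\varepsilon)$ nonzero entries, and suppose its average satisfies $0<2\alpha\le\bar a\le\frac1{10}\sqrt{m/n}$. Let $v$ be an independent uniform unit vector in $\mathbb R^m$, and set
$$X=\mathbf 1\zeta^\top+P(G+av^\top).$$
Then $\Pr(\|\hat x(X)-\zeta\|\le\alpha)\le e^{-m/6}$.

*Proof.* Put $\zeta'=\zeta-\bar av$ and $Y=\mathbf 1\zeta'^\top+PG$. Then $X=Y+av^\top$. By group privacy, the probability is at most $e^{m/100}\Pr(E)$, where
$$E=\{\|\hat x(Y)-\zeta'-\bar av\|\le\alpha\}.$$

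Consider the reference law in which $\zeta'\sim N(0,\Omega)$ is independent of $v$. Under it, $E$ requires $v$ to lie within $1/2$ of the independent vector $(\hat x(Y)-\zeta')/\bar a$. This confines $v$ to a cap $\{\langle v,e\rangle\ge\sqrt3/2\}$, which has measure at most $e^{-3m/8}$.

The likelihood ratio of the true law to the reference law has second moment $\mathbb E\exp(\bar a^2v^\top\Omega^{-1}v)\le e^{m/100}$. Cauchy–Schwarz gives $\Pr(E)\le e^{m/200-3m/16}$. Finally, $1/100+1/200-3/16<-1/6$. ∎

### 6.2 Choosing the dimension

Assume without loss of generality that $\xi<1/4$. Suppose an estimator $M$ as in Theorem 3 exists. Let $m$ maximize $\lambda_j\,j\min(j,\varepsilon^2n/j)^{1/4}$ over $j\le d$, and put
$$\omega=\min(m,\varepsilon^2n/m),\qquad\rho=\frac m{\varepsilon n}\omega^{1/4}.$$
Then $\alpha_{\rm poly}\le4\lambda_m\rho$ and $\rho\le\sqrt{m/n}$.

Since $m\lambda_m\le\operatorname{tr}\Lambda$, Theorem 2(b) forces $n^{-\xi}\omega^{1/4}\ge c$. Hence $m\ge\omega\ge n^{3\xi}$ for large $n$.

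In the eigenbasis of $\Sigma$, the columns of the data matrix are independent. Given the first $m$ columns, simulate the others from the model and return the first $m$ coordinates of $\Lambda^{-1}M$. This is a polynomial-time $\varepsilon$-DP estimator $\hat x$ of the $m$-dimensional empirical mean. With probability at least $1/2$, its error is at most $\alpha:=4n^{-\xi}\rho$.

### 6.3 The reduction

Set $\gamma=\xi/2$ and
$$k=\frac m{100\varepsilon},\quad k_0=\big\lfloor\min(k,n^{1/2-\gamma})\big\rfloor,\quad s_0=\lfloor m^{1/2-\gamma}\rfloor,\quad p=\lfloor k/k_0\rfloor.$$
Start from a BPC instance with parameters $(n,m,k_0,s_0)$. Step 1 is the standard Gaussianization of [MW]. The contraction in Step 3 is in the spirit of the Bernoulli rotations of [BB].

**Step 1: make the entries Gaussian.** Let $\tau=1/(10\sqrt{\log n})$ and
$$f(x)=\big(e^{\tau x-\tau^2/2}-1\big)\mathbf 1\{|x-\tau/2|\le1/(2\tau)\}.$$
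Then $|f|<1$. Also $\int\varphi f=0$, because $N(0,1)$ and $N(\tau,1)$ give the interval equal mass.

Replace each 1 by a sample from $\varphi(1+f)$ and each 0 by a sample from $\varphi(1-f)$. A fair bit becomes exactly $N(0,1)$. A planted bit becomes $N(\tau,1)$ up to total variation $2n^{-8}$.

**Step 2: rotate.** Multiply on the right by a uniformly random orthogonal matrix, and call the result $Z$. Under the null, $Z$ is standard Gaussian. Under the planted law, up to total variation $o(1)$,
$$Z=G+\tau\sqrt{s_0}\,bv^\top.$$
Here $b$ is the indicator of the $k_0$ planted rows and $v$ is a uniform unit vector. By rotation invariance, $G,b,v$ are independent.

**Step 3: spread the planted rows.** Let $W$ be the sum of $p$ independent, uniformly random cyclic shift matrices of order $n$. The nonzero singular values of $PW$ are among the numbers
$$\Big|\sum_{l=1}^pe^{2\pi\mathrm ij\sigma_l/n}\Big|,\qquad1\le j<n,$$
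where $\sigma_l$ are the shifts. By Hoeffding's inequality, $\|PW\|\le K:=4\sqrt{p\log n}$ with probability at least $1-4n^{-3}$. Reject if this bound fails.

Put $B=PW/K$, so that $BB^\top\preceq P$. Draw a fresh standard Gaussian matrix $G'$ and a fresh $\zeta\sim N(0,\Omega)$. Form
$$X=\mathbf 1\zeta^\top+BZ+(P-BB^\top)^{1/2}G'.$$

**Step 4: test.** Accept if $\|\hat x(X)-\zeta\|\le\alpha$.

Under the null, given any admissible $W$, the matrix $X$ has exactly the law of the Bayesian model. The test accepts with probability at least $1/2-o(1)$.

Under the planted law, given $W$ and $b$, the matrix $X$ has the law in Lemma 6 up to total variation $o(1)$, with
$$a=\tau\sqrt{s_0}\,Wb/K.$$
This vector has at most $pk_0\le k$ nonzero entries. Since $pk_0\in[k/2,k]$, its average is
$$\bar a=\frac{\tau\sqrt{s_0}\,pk_0}{Kn}\asymp\frac{\sqrt{s_0kk_0}}{n\log n}.$$
On the other hand, $\rho\asymp m^{1/4}\sqrt{k\min(k,\sqrt n)}/n$. The choices of $k_0$ and $s_0$ therefore give
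$$\frac{c\,n^{-\gamma}\rho}{\log n}\le\bar a\le\frac{C\rho}{\log n}.$$
As $\gamma<\xi$ and $\rho\le\sqrt{m/n}$, we have $2\alpha\le\bar a\le\frac1{10}\sqrt{m/n}$ for large $n$.

By Lemma 6, the test accepts with probability at most $e^{-m/6}+o(1)=o(1)$. It thus has advantage at least $1/2-o(1)$, contradicting BPC. ∎

## 7. Scope

Theorems 1 and 2 and Corollary 4 are unconditional. Theorem 3 assumes BPC. Because of its $n^{o(1)}$ slack, it exhibits a gap only when $d$ and $\varepsilon^2n$ are polynomially large in $n$. I do not claim that the dependence of $\alpha_{\rm poly}$ on very small $\beta$ is optimal.

The gap is specific to pure privacy. With $(\varepsilon,n^{-O(1)})$-privacy and constant $\beta$, polynomial time already achieves $\tilde O(\alpha_{\rm stat})$, by the algorithm of [DJYZZ], as noted in [CDMM].
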